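\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Pt}{\mathbf{Pt}}
\title{Coexactness and the modular law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Gray proved that a finitely cocomplete Barr exact category is coexact and
coprotomodular if its coproducts satisfy certain axioms shared by extensive and
additive categories. We replace these sufficient conditions by two
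characterizations. The first concerns finitely cocomplete exact categories in
which certain transitive closures are stable unions, a class containing all
varieties and all of Gray's categories. Such a category is balanced and has an
exact Goursat opposite if and only if its subobject lattices are modular and
pushouts of monomorphisms along coproduct inclusions are monomorphisms and give
pullback squares. The second says that, when the relations $\Delta_A\vee(S\times S)$
are all transitive, a finitely cocomplete exact category is balanced and has an
ideally exact opposite if and only if its coproducts are disjoint and its
subobject lattices are modular. Examples show that neither background hypothesis
can be removed, and that the last of Gray's axioms is independent of the others.
\end{abstract}

\section{Introduction}
What must be added to exactness in order to obtain coexactness? This is the
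question behind J.~R.~A.~Gray's paper \cite{Gray}. Abelian categories are coexact, and
D.~Bourn showed that toposes are coexact and coprotomodular \cite{Bourn04}.
Gray found a list of axioms on coproducts which explains both facts, and deduced
that the opposite of a finitely cocomplete pretopos is ideally exact and
arithmetical. His axioms are far from necessary: for instance, they force a
pointed category to be additive. Our aim is to show that the property
responsible for these results is the modularity of subobject lattices. This
allows us to weaken the hypotheses of Gray's theorems and to prove converses. It
also separates coexactness from coprotomodularity, since modularity turns out to
correspond to the Goursat property of the opposite category.

We first fix terminology. Regular and exact categories \cite{Barr71} are assumed
to be finitely complete, and $\C$ is called coexact, coregular, and so on, when
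$\C^{\op}$ has the corresponding property. A category is \emph{balanced} if each
morphism which is both a monomorphism and an epimorphism is invertible. Finite
coproducts are \emph{disjoint} if the two inclusions into any binary coproduct
are monomorphisms whose pullback is initial. A \emph{reflexive corelation} on $A$
is a jointly epimorphic pair $q_1,q_2:A\to Q$ with a common retraction. Varieties
are finitary, may be many-sorted, and may contain empty algebras.

A regular category is \emph{Goursat} if $\Phi\Psi\Phi=\Psi\Phi\Psi$ for all
equivalence relations $\Phi,\Psi$ on the same object. It is \emph{Mal'tsev} if
$\Phi\Psi=\Psi\Phi$ always holds or, equivalently, if all reflexive relations are
equivalence relations. In a Goursat category the equivalence relations on each
object form a modular lattice. For these facts see \cite{CKP}. An exact Mal'tsev
category is \emph{arithmetical} \cite{Pedicchio} when these lattices are distributive.

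Write $\Pt(B)$ for the category of split monomorphisms with domain $B$ and a
chosen retraction. Then $\C$ is \emph{coprotomodular} \cite{Bourn91} if pushouts of split
monomorphisms exist and, for each $g:B\to E$, the pushout functor
$g_!:\Pt(B)\to\Pt(E)$ reflects isomorphisms. Finitely complete protomodular
categories are Mal'tsev \cite{Bourn96}. An exact protomodular category with finite
colimits is \emph{ideally exact} \cite{Janelidze} if $0\to1$ is a regular epimorphism,
and \emph{semi-abelian} \cite{JMT} if it is pointed.

The hypothesis used by Gray \cite[Condition 1.1]{Gray} has four parts:
\begin{enumerate}[(G1)]
\item there are finite coproducts;
\item the coproduct of any two pullback squares is a pullback;
\item for a monomorphism $m:S\to A$, the pullback of $m$ along
$[1_A,m]:A+S\to A$ is $m+1_S:S+S\to A+S$;
\item for a regular epimorphism $p:E\to B$, the morphism $E+E\to E\times_B(B+B)$
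induced by the codiagonal and $p+p$ is a regular epimorphism.
\end{enumerate}

Let $\C$ be a regular category with finite coproducts. The subobjects of an
object $A$ form a lattice $\Sub(A)$, in which $U\vee V$ is the image of $U+V\to A$.
We write $\Delta_A$ for the diagonal of $A$, and regard a relation on a subobject
of $A$ as a relation on $A$. Our main condition on $\C$ is the following.

\begin{condition}\label{M}
\begin{enumerate}[(a)]
\item For each monomorphism $m:S\to A$ and each object $B$, the morphism $m+1_B$
is a monomorphism, and its pullback along $\iota_1:A\to A+B$ is $m$.
\item For each object $A$, the lattice $\Sub(A)$ is modular.
\end{enumerate}
\end{condition}

We study it in the presence of one of two background hypotheses.

\begin{condition}\label{U}
For each $S\le A$ and each equivalence relation $\Theta$ on $S$, there is an
equivalence relation $\overline\Theta$ on $A$ such that
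\[
\overline\Theta\wedge Z=\bigvee_{k\ge1}\bigl((\Delta_A\vee\Theta)^k\wedge Z\bigr)
\qquad\text{for all } Z\le A\times A.
\]
\end{condition}

\begin{condition}\label{T}
For each $S\le A$, the relation $\Delta_A\vee(S\times S)$ is transitive.
\end{condition}

Condition \ref{U} holds in every variety. We will prove the following.
\begin{enumerate}[(i)]
\item Condition \ref{M} is what remains of Gray's axioms when (G4) is deleted and
(G2) is required only for pullbacks of monomorphisms. Gray's axioms also imply
Conditions \ref{U} and \ref{T} (Section \ref{sec:regular}).
\item A finitely cocomplete exact category satisfying Condition \ref{U} satisfies
Condition \ref{M} if and only if it is balanced and its opposite is an exact
Goursat category (Theorem \ref{thm:goursat}).
\item An exact category with finite coproducts satisfying Conditions \ref{M} and
\ref{T} is coprotomodular, and its reflexive corelations are cokernel pairs
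(Theorem \ref{thm:proto}).
\item A finitely cocomplete exact category satisfying Condition \ref{T} has
disjoint coproducts and modular subobject lattices if and only if it is balanced
and its opposite is ideally exact. The opposite is then arithmetical precisely
when these lattices are distributive (Theorem \ref{thm:ideal}).
\item There are three finitely cocomplete exact categories satisfying (G1)--(G3)
but not (G4), of which the first has an ideally exact opposite, the second is
coexact but not coprotomodular, and the third is not coregular
(Section \ref{sec:examples}).
\end{enumerate}
By (i), statements (ii), (iii) and (iv) contain Theorems 4.11, 4.12 and 4.13 of
\cite{Gray}, respectively, and by (v) they are strictly more general. The examples
in (v) also show that Condition \ref{U} cannot be omitted from (ii), that
``Goursat'' cannot be replaced there by ``Mal'tsev'', and that Condition \ref{T}
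cannot be weakened to Condition \ref{U} in (iii) or (iv). We do not claim that
Conditions \ref{U} and \ref{T} are themselves necessary for these conclusions.

We take from \cite{Gray} the use of the relation $\Delta_A\vee\Theta$, and the
reduction of general pushouts to pushouts along coproduct inclusions and regular
epimorphisms. A similar relation is used by R.~Garner \cite{Garner} in a setting
where unions are pullback stable. For varieties, the first half of
Lemma \ref{lem:quot} is essentially known: T.~Evans and B.~Ganter \cite{EG} proved
that varieties with modular subalgebra lattices are Hamiltonian, and E.~W.~Kiss
\cite{Kiss} proved that Hamiltonian varieties have the congruence extension
property. Other related conditions are M.~Barr's effective unions
\cite{Barr88}, which also treat abelian categories and toposes together, and
A.~Carboni's modular law for coproducts \cite{Carboni}.

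\section{Regular categories}\label{sec:regular}
In this section $\C$ is a regular category with finite coproducts, and we compare
the conditions listed above.

For $f:A\to B$ we write $f(U)$, $f^{-1}(V)$ and $\Eq(f)$ for direct image, inverse
image and kernel pair. Direct images preserve joins, are stable under pullback,
and satisfy
\begin{equation}\label{frob}
f(U\wedge f^{-1}(V))=f(U)\wedge V.
\end{equation}
Statements involving only finite limits, images and composites of relations may
be checked with elements, as usual. We never treat joins in this way, since they
need not be stable under pullback.

\begin{lemma}\label{lem:summand}
Suppose Condition \ref{M} holds. If $W\le X+Y$ contains $\iota_2(Y)$, then
$W=\iota_1^{-1}(W)+Y$.
\end{lemma}
\begin{proof}
Since $X+Y=\iota_1(X)\vee\iota_2(Y)$, the modular law and \eqref{frob} give
\[
W=(W\wedge\iota_1(X))\vee\iota_2(Y)=\iota_1(\iota_1^{-1}(W))\vee\iota_2(Y).
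\]
This is the image of $\iota_1^{-1}(W)+Y\to X+Y$, which is a monomorphism by
Condition \ref{M}(a).
\end{proof}

\begin{proposition}\label{prop:compare}
Condition \ref{M} is equivalent to the conjunction of \textup{(G3)} and the
following special case of \textup{(G2)}:
\begin{enumerate}
\item[\textup{(G2$'$)}] if $m$ and $n$ are monomorphisms, then the coproduct of a
pullback of $m$ along $f$ and a pullback of $n$ along $g$ is a pullback of $m+n$
along $f+g$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (G2$'$) and (G3). Taking $f=m$ and $g=n$ shows that $m+n$ has trivial kernel
pair, so it is a monomorphism. Taking $f=1_A$, $n=1_B$ and $g:0\to B$ gives the rest of
Condition \ref{M}(a). Now let $U,V,W\le A$ with $V\le W$. The join $U\vee V$ is the
image of the composite $U+V\to A+W\to A$. By (G3) and (G2$'$), the inverse image of
$W$ under this composite is $(U\wedge W)+V$. Hence
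$(U\vee V)\wedge W=(U\wedge W)\vee V$ by \eqref{frob}.

Conversely, assume Condition \ref{M}, and let $m:S\to A$ and $n:T\to B$ be
monomorphisms. Lemma \ref{lem:summand} applied to $[1_A,m]^{-1}(S)\le A+S$ gives (G3).
For $f:X\to A$ and $g:Y\to B$, the same lemma and Condition \ref{M}(a) give
\[
(f+g)^{-1}(S+B)=f^{-1}(S)+Y,
\]
and symmetrically $(f+g)^{-1}(A+T)=X+g^{-1}(T)$. The case $f=1_A$, $g=n$ of the
first formula says that $(S+B)\wedge(A+T)=S+T$. Using this identity in both $A+B$
and $X+Y$, and intersecting the two formulas, we obtain
$(f+g)^{-1}(S+T)=f^{-1}(S)+g^{-1}(T)$.
\end{proof}

Most of our uses of modularity go through the next calculation.

\begin{lemma}\label{lem:mod}
Suppose Condition \ref{M}(b) holds. Let $S,W\le A$, let $\Theta$ be an equivalence
relation on $S$, and let $\Delta_W\le Z\le W\times A$. Then
\[
(\Delta_A\vee\Theta)\wedge Z=\Delta_W\vee(\Theta\wedge Z).
\]
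In particular, $(\Delta_A\vee\Theta)\wedge(S\times A)=\Theta$.
\end{lemma}
\begin{proof}
Put $V=W\vee S$. Direct image along the diagonal preserves joins, so
$\Delta_V=\Delta_W\vee\Delta_S$. Since $\Delta_S\le\Theta\le V\times A$, the modular law gives
\[
(\Delta_A\vee\Theta)\wedge(V\times A)=\Delta_V\vee\Theta=\Delta_W\vee\Theta.
\]
Intersect with $Z\le V\times A$ and apply the modular law again, now using
$\Delta_W\le Z$.
\end{proof}

\begin{lemma}\label{lem:powers}
Let $R$ be a relation on $A$ and let $W\le A$. If $\Phi=R\wedge(W\times A)$ is an
equivalence relation on $W$, then $R^k\wedge(W\times A)=\Phi$ for all $k\ge1$.
\end{lemma}
\begin{proof}
A chain of $R$-related elements which starts in $W$ stays in $W$, and its
consecutive terms are $\Phi$-related. Thus $R^k\wedge(W\times A)=\Phi^k=\Phi$.
\end{proof}

\begin{proposition}\label{prop:TU}
Suppose Conditions \ref{M}(b) and \ref{T} hold. Then $\Delta_A\vee\Theta$ is an
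equivalence relation for each equivalence relation $\Theta$ on a subobject $S\le A$.
Hence Condition \ref{U} holds, with $\overline\Theta=\Delta_A\vee\Theta$.
\end{proposition}
\begin{proof}
The relation $R=\Delta_A\vee\Theta$ is reflexive and symmetric. Condition \ref{T}
gives $\Delta_A\le R^2\le\Delta_A\vee(S\times S)$, so
$R^2=\Delta_A\vee(R^2\wedge(S\times S))$ by modularity. By Lemmas \ref{lem:mod} and
\ref{lem:powers} we have $R^2\wedge(S\times S)=\Theta$, and therefore $R^2=R$.
\end{proof}

The following extends \cite[Proposition 4.4]{Gray}.

\begin{proposition}\label{prop:G4}
Condition \ref{M} and \textup{(G4)} together imply Condition \ref{T}.
\end{proposition}
\begin{proof}
We first show that inverse image along a regular epimorphism $p:E\to B$ preserves
binary joins. Let $U,V\le B$ and write $\nabla$ for codiagonals, so that
$U\vee V=\nabla(U+V)$. Let $\pi_1,\pi_2$ be the projections of $E\times_B(B+B)$, and let $c$
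be the regular epimorphism in (G4). Then
\begin{align*}
p^{-1}(U\vee V)&=\pi_1\bigl(\pi_2^{-1}(U+V)\bigr)
=(\pi_1c)\bigl((\pi_2c)^{-1}(U+V)\bigr)\\
&=\nabla\bigl((p+p)^{-1}(U+V)\bigr)=p^{-1}(U)\vee p^{-1}(V),
\end{align*}
where the last step uses (G2$'$).

Now put $R=\Delta_A\vee(S\times S)$, and let $E$ be the object of triples $(x,y,z)$ with
$xRy$ and $yRz$. The morphism $p:E\to R$ sending $(x,y,z)$ to $(x,y)$ is a split
epimorphism, so $E=p^{-1}(\Delta_A)\vee p^{-1}(S\times S)$. The morphism
$(x,y,z)\mapsto(x,z)$ has image $R^2$. It maps $p^{-1}(\Delta_A)$ into $R$, and by
Lemma \ref{lem:mod} it maps $p^{-1}(S\times S)$ into $S\times S$. Since direct images
preserve joins, $R^2\le R$.
\end{proof}

Propositions \ref{prop:compare}, \ref{prop:TU} and \ref{prop:G4} together give:

\begin{corollary}\label{cor:gray}
A regular category satisfying \textup{(G1)--(G4)} satisfies Conditions \ref{M},
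\ref{U} and \ref{T}.\qed
\end{corollary}

Condition \ref{U} has a second source, unrelated to coproducts.

\begin{proposition}\label{prop:chains}
If colimits of $\omega$-chains exist in $\C$ and commute with finite limits, then
Condition \ref{U} holds. In particular it holds in every variety.
\end{proposition}
\begin{proof}
Put $R=\Delta_A\vee\Theta$ and let $\overline\Theta$ be the colimit of
$R\le R^2\le\cdots$. By commutation with finite limits, $\overline\Theta$ is a
subobject of $A\times A$, and $\overline\Theta\wedge Z$ is the colimit, and hence the
join, of the $R^k\wedge Z$. It is reflexive and symmetric because each $R^k$ is. It is
transitive because $\overline\Theta\times_A\overline\Theta$ is the colimit of the
objects $R^k\times_AR^k$, whose images in $A\times A$ are the relations $R^{2k}$.
\end{proof}

\section{Modularity in the exact context}\label{sec:exact}
This section contains the characterization of coexactness. We first construct
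pushouts of monomorphisms, and then use them to compute composites of reflexive
relations in the opposite category. Throughout, $\C$ is an exact category with
finite coproducts.

Let us say that a morphism $f:A\to B$ \emph{isolates} a subobject $W\le A$ if
\[
\Eq(f)\wedge(W\times A)=\Delta_W.
\]
Equivalently, the restriction of $f$ to $W$ is a monomorphism and $f^{-1}(f(W))=W$.

\begin{lemma}\label{lem:quot}
Suppose Conditions \ref{M}(b) and \ref{U} hold. Let $m:S\to A$ be a monomorphism, and
let $e:S\to T$ be a regular epimorphism with kernel pair $\Theta$.
\begin{enumerate}[(a)]
\item There is a pushout
\[
\xymatrix{
S\ar[r]^{e}\ar[d]_{m} & T\ar[d]^{n}\\
A\ar[r]_{q} & Q
}
\]
with $\Eq(q)=\overline\Theta$. It is a pullback, and $n$ is a monomorphism.
\item If $W\le A$ and $e$ isolates $W\wedge S$, then $q$ isolates $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $R=\Delta_A\vee\Theta$ and let $q$ be the coequalizer of $\overline\Theta$, so that
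$\Eq(q)=\overline\Theta$ by exactness. A kernel pair on $A$ which contains $\Theta$
contains every $R^k$, and hence contains $\overline\Theta$. Thus $q$ is universal among
morphisms out of $A$ whose restriction to $S$ factors through $e$, which gives the pushout.

By Lemmas \ref{lem:mod} and \ref{lem:powers} and Condition \ref{U}, we have
$\Eq(q)\wedge(S\times A)=\Theta$. This implies $\Eq(ne)=\Eq(qm)=\Eq(e)$, so $n$ is a
monomorphism. It also implies $q^{-1}(q(S))=S$, so the square is a pullback.

The hypothesis of (b) says that $\Theta\wedge(W\times A)=\Delta_{W\wedge S}$.
Lemma \ref{lem:mod} then gives $R\wedge(W\times A)=\Delta_W$, and so
$\Eq(q)\wedge(W\times A)=\Delta_W$ by Lemma \ref{lem:powers} and Condition \ref{U}.
\end{proof}

\begin{proposition}\label{prop:push}
Suppose Conditions \ref{M}(b) and \ref{U} hold, and that binary coproducts of
monomorphisms are monomorphisms. Then pushouts of monomorphisms along arbitrary
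morphisms exist and are monomorphisms. If Condition \ref{M}(a) holds, then moreover
these pushout squares are pullbacks, all monomorphisms and epimorphisms are
regular, and $\C$ is balanced.
\end{proposition}
\begin{proof}
Following \cite{Gray}, write $f:S\to B$ as the composite of $\iota_1:S\to S+B$ and the
split epimorphism $[f,1_B]$. The pushout of a monomorphism $m:S\to A$ along $\iota_1$ is
the monomorphism $m+1_B$, and Lemma \ref{lem:quot} applies to $m+1_B$ and $[f,1_B]$.
Under Condition \ref{M}(a) both of these pushout squares are pullbacks. Taking $f=m$
then shows that $m$ is the equalizer of its cokernel pair. Hence $\C$ is balanced.
Consequently the image of an epimorphism is its whole codomain, so epimorphisms
are regular.
\end{proof}

The next lemma is the main step. In \cite{Gray} coexactness is obtained by showing
that every reflexive corelation is a cokernel pair. This can fail under our
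hypotheses (Proposition \ref{ex:V2}), but it becomes true after one composition.

\begin{lemma}\label{lem:key}
Suppose Conditions \ref{M} and \ref{U} hold. Let $q_1,q_2:A\to Q$ and
$q_1',q_2':A\to Q'$ be reflexive corelations with the same equalizer $S\le A$. Let
$Q+_AQ'$ be the pushout of $q_2$ and $q_1'$. Then the morphism
\[
j:A+_SA\to Q+_AQ'
\]
induced by $q_1$ and $q_2'$ is a monomorphism.
\end{lemma}
\begin{proof}
All pushouts below exist by Proposition \ref{prop:push}. Put $P=A+_SA$, and let
$h:P\to Q$ and $h':P\to Q'$ be induced by the two corelations. They are epimorphisms,
and hence regular epimorphisms.

We claim that $h$ isolates each of the two copies $A_1,A_2$ of $A$ in $P$. Its
restriction to $A_1$ is the split monomorphism $q_1$. Since $q_1$ and $q_2$ have a
common retraction, their pullback is their equalizer, so $A_2\wedge h^{-1}(h(A_1))=S$. As
$P=A_1\vee A_2$, modularity gives
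\[
h^{-1}(h(A_1))=A_1\vee\bigl(A_2\wedge h^{-1}(h(A_1))\bigr)=A_1\vee S=A_1.
\]
The same argument applies to $A_2$, and to $h'$.

Now let $N=A+_SA+_SA$, and write $A_1,A_2,A_3$ for the three copies of $A$ in $N$.
Each choice of two copies gives a split monomorphism $P\to N$. Denote the images by
$P_{12}$, $P_{13}$ and $P_{23}$. The object $N$ is the pushout of any two of these over
their common copy of $A$, so by Proposition \ref{prop:push}
\[
P_{12}\wedge P_{13}=A_1,\qquad P_{12}\wedge P_{23}=A_2,\qquad P_{13}\wedge P_{23}=A_3.
\]
Let $p:N\to N'$ be the pushout of $h$ along $P\cong P_{12}\le N$. By the claim and
Lemma \ref{lem:quot}(b), $p$ isolates both $P_{13}$ and $P_{23}$. Therefore
$P\cong p(P_{23})\le N'$, and by \eqref{frob}
\[
p(P_{23})\wedge p(P_{13})=p\bigl(P_{23}\wedge p^{-1}(p(P_{13}))\bigr)=p(A_3).
\]
Under $P\cong p(P_{23})$ this is the second copy of $A$, which $h'$ isolates. Let
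$p':N'\to N''$ be the pushout of $h'$ along $P\cong p(P_{23})\le N'$. By
Lemma \ref{lem:quot}(b) again, $p'$ isolates $p(P_{13})$. Hence the restriction of
$p'p$ to $P_{13}$ is a monomorphism.

Finally, a morphism out of $N''$ amounts to three morphisms $x_1,x_2,x_3$ out of $A$
such that $(x_1,x_2)$ factors through $(q_1,q_2)$ and $(x_2,x_3)$ factors through
$(q_1',q_2')$. Thus $N''\cong Q+_AQ'$, and this isomorphism identifies the restriction
of $p'p$ to $P_{13}$ with $j$.
\end{proof}

For the converse we need two general facts. The first goes back to
C.~M.~Ringel \cite{Ringel}.

\begin{lemma}\label{lem:ringel}
Suppose $\C$ is balanced, and pushouts of monomorphisms exist and are
monomorphisms. Then the pushout of two monomorphisms is a pullback.
\end{lemma}
\begin{proof}
Let $S\to A$ and $S\to B$ be monomorphisms, and let $D=A\wedge B$ in $A+_SB$. The
morphism $D+_SD\to A+_SB$ is a composite of two pushouts of monomorphisms, and so is
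a monomorphism. It coequalizes the two inclusions $D\to D+_SD$, which are therefore
equal. Hence the monomorphism $S\to D$ is an epimorphism, and so is invertible.
\end{proof}

\begin{lemma}\label{lem:necessary}
If $\C$ is balanced and $\C^{\op}$ is an exact Goursat category, then monomorphisms
are stable under pushout in $\C$, and each $\Sub(A)$ is modular.
\end{lemma}
\begin{proof}
By coregularity a monomorphism factors as an epimorphism followed by a regular
monomorphism. The first factor is invertible because $\C$ is balanced. So all
monomorphisms are regular, and hence stable under pushout. By coexactness, $\Sub(A)$
is then dually isomorphic to the lattice of equivalence relations on $A$ in
$\C^{\op}$, which is modular by \cite{CKP}.
\end{proof}

\begin{theorem}\label{thm:goursat}
Let $\C$ be a finitely cocomplete exact category satisfying Condition \ref{U}. The
following are equivalent:
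\begin{enumerate}[(a)]
\item $\C$ satisfies Condition \ref{M};
\item $\C$ is balanced and $\C^{\op}$ is an exact Goursat category;
\item $\C$ is balanced, binary coproducts of monomorphisms are monomorphisms, and all
subobject lattices are modular.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). By Proposition \ref{prop:push}, $\C$ is balanced and $\C^{\op}$ is
regular, and the regular epimorphisms of $\C^{\op}$ are the monomorphisms of $\C$. We now
work in $\C^{\op}$. Let $E$ and $E'$ be reflexive relations on $A$ with the same
coequalizer $c$. Lemma \ref{lem:key} says that the canonical morphism
$E\times_AE'\to\Eq(c)$ is a regular epimorphism. In other words, the composite of $E$ and
$E'$ is $\Eq(c)$.

If $E$ is an equivalence relation, this gives $E=EE=\Eq(c)$, so $\C^{\op}$ is exact. If
$\Phi$ and $\Psi$ are equivalence relations on $A$, then $\Phi\Psi$ and $\Psi\Phi$ are
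mutually opposite reflexive relations, and so have the same coequalizer $c$. Hence
\[
\Phi\Psi\Phi=(\Phi\Psi)(\Psi\Phi)=\Eq(c)=(\Psi\Phi)(\Phi\Psi)=\Psi\Phi\Psi.
\]

(b)$\Rightarrow$(c). This follows from Lemma \ref{lem:necessary}, since $m+n$ is the
composite of a pushout of $m$ and a pushout of $n$.

(c)$\Rightarrow$(a). We must show that the pushout of a monomorphism $m:S\to A$ along
$\iota_1:S\to S+B$ is a pullback. Factor $\iota_1$ as a regular epimorphism followed by
a monomorphism, and push out in two steps. The first square is a pullback by
Lemma \ref{lem:quot}. The second is a pushout of two monomorphisms, and so is a
pullback by Proposition \ref{prop:push} and Lemma \ref{lem:ringel}.
\end{proof}

In view of Proposition \ref{prop:chains} we obtain:

\begin{corollary}
Let $\V$ be a variety in which epimorphisms are surjective. Then $\V^{\op}$ is an
exact Goursat category if and only if all subalgebra lattices in $\V$ are modular
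and binary coproducts of injective homomorphisms are injective.\qed
\end{corollary}

\section{Coprotomodular categories}\label{sec:proto}
In this section we show that Condition \ref{T} strengthens the Goursat property to
protomodularity, and that it allows Condition \ref{M}(a) to be deduced from
disjointness of coproducts. Again $\C$ is an exact category with finite coproducts.
By Proposition \ref{prop:TU}, whenever Conditions \ref{M}(b) and \ref{T} hold we may
use the previous section with $\overline\Theta=\Delta_A\vee\Theta$.

\begin{lemma}\label{lem:joint}
Suppose Conditions \ref{M} and \ref{T} hold. Let $B\le A$, and let
$\bar g:A\to A+_BE$ be the pushout of a morphism $g:B\to E$. If the restriction of
$f:A\to Z$ to $B$ is a monomorphism, then $f$ and $\bar g$ are jointly monomorphic.
\end{lemma}
\begin{proof}
Factor $g$ as a regular epimorphism followed by a monomorphism.
Lemma \ref{lem:quot} and Proposition \ref{prop:push} show that
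$\Eq(\bar g)=\Delta_A\vee\Eq(g)$. By modularity,
\[
\Eq(f)\wedge\Eq(\bar g)=\Delta_A\vee(\Eq(f)\wedge\Eq(g))=\Delta_A\vee\Delta_B=\Delta_A.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:proto}
An exact category with finite coproducts which satisfies Conditions \ref{M} and
\ref{T} is coprotomodular, and each reflexive corelation in it is the cokernel pair
of its equalizer.
\end{theorem}
\begin{proof}
Pushouts of split monomorphisms exist by Proposition \ref{prop:push}. Let $g:B\to E$ be a
morphism, and let $f:A\to A'$ be a morphism in $\Pt(B)$ such that $g_!(f)$ is
invertible. The square
\[
\xymatrix@C=9ex{
A\ar[r]^{f}\ar[d]_{\bar g} & A'\ar[d]\\
A+_BE\ar[r]_{g_!(f)} & A'+_BE
}
\]
is a pushout, and it shows that $\bar g$ factors through $f$. Since $f$ and $\bar g$ are
jointly monomorphic by Lemma \ref{lem:joint}, $f$ is a monomorphism. The square is
therefore a pullback, and so $f$ is invertible.

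Now let $q_1,q_2:A\to Q$ be a reflexive corelation with common retraction $r$ and
equalizer $S$, and let $h:A+_SA\to Q$ be the induced epimorphism. Let
$j:A+_SA\to Q+_AQ$ be the monomorphism of Lemma \ref{lem:key}, and consider
\[
u=[1_Q,q_2r]:Q+_AQ\to Q,\qquad v=[q_1r,1_Q]:Q+_AQ\to Q.
\]
The morphism $u$ is a retraction of the first inclusion $Q\to Q+_AQ$. Since $rq_2=1_A$,
the morphism $v$ is the pushout of $r$ along this inclusion. Hence $u$ and $v$ are jointly
monomorphic by Lemma \ref{lem:joint}. But $uj=h=vj$, so $h$ is a monomorphism, and is
therefore invertible.
\end{proof}

\begin{proposition}\label{prop:disjoint}
If finite coproducts are disjoint and Conditions \ref{M}(b) and \ref{T} hold, then
Condition \ref{M}(a) holds.
\end{proposition}
\begin{proof}
For $S\le A$, modularity and disjointness give
\begin{equation}\label{disj}
A\wedge(S\vee B)=S\vee(A\wedge B)=S\qquad\text{in }\Sub(A+B).
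\end{equation}
So it remains to show that $m+1_B$ is a monomorphism whenever $m:S\to A$ is one.

\emph{Step 1: for any $S\le X$ there are monomorphisms $x_1,x_2:X\to Y$ which agree on
$S$ and whose pullback is $S$.} Apply Lemma \ref{lem:quot} to the subobject
$S\vee1\le X+1$ and the split epimorphism $S\vee1\to1$. This gives $q:X+1\to Q$ and
$t:1\to Q$ with $q^{-1}(t)=S\vee1$. By \eqref{disj}, the inverse image of $t$ under
$q\iota_1:X\to Q$ is $S$. Take $Y=X\times Q$, and let $x_1$ and $x_2$ be the graphs of
$q\iota_1$ and of the composite $X\to1\xrightarrow{t}Q$.

\emph{Step 2: for a monomorphism $m:S\to A$ and any $f:S\to D$, there are a morphism
$u:A\to Z$ and a monomorphism $v:D\to Z$ with $um=vf$.} Coproduct inclusions are
monomorphisms, so we may replace $A$ and $D$ by $A+1$ and $D+1$. The projections
$\pi_A$ and $\pi_D$ of $X=A\times D$ are then split epimorphisms. Regard $S$ as a
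subobject of $X$ via $\langle m,f\rangle$, and take $x_1,x_2$ as in Step 1, with images
$X_1,X_2\le Y$. We construct two pushouts
\[
\xymatrix{
X\ar[r]^{\pi_A}\ar[d]_{x_1} & A\ar[d]^{a} && X\ar[r]^{\pi_D}\ar[d]_{px_2} & D\ar[d]^{v}\\
Y\ar[r]_{p} & Y' && Y'\ar[r]_{p'} & Z.
}
\]
The first exists by Lemma \ref{lem:quot}, and $\Eq(p)=\Delta_Y\vee\Theta$, where $\Theta$ is
$\Eq(\pi_A)$ regarded as a relation on $X_1$. Since $X_1\wedge X_2=S$ and $\pi_A$
restricts to the monomorphism $m$ on $S$, we have $\Theta\wedge(X_2\times X_2)=\Delta_S$.
Lemma \ref{lem:mod} now gives $\Eq(p)\wedge(X_2\times X_2)=\Delta_{X_2}$, so $px_2$ is a
monomorphism. By Lemma \ref{lem:quot}, the second pushout exists and $v$ is a
monomorphism. For $u=p'a$ we have
\[
um=p'px_1\langle m,f\rangle=p'px_2\langle m,f\rangle=vf.
\]

Finally, apply Step 2 to $f=\iota_1:S\to S+B$. Since $m+1_B$ is the pushout of $m$
along $\iota_1$, the monomorphism $v$ factors through it. Hence $m+1_B$ is a monomorphism.
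\end{proof}

\begin{theorem}\label{thm:ideal}
Let $\C$ be a finitely cocomplete exact category satisfying Condition \ref{T}. The
following are equivalent:
\begin{enumerate}[(a)]
\item finite coproducts in $\C$ are disjoint and all subobject lattices are modular;
\item $\C$ is balanced and $\C^{\op}$ is ideally exact.
\end{enumerate}
When they hold, $\C^{\op}$ is arithmetical if and only if all subobject lattices of
$\C$ are distributive.
\end{theorem}
\begin{proof}
Assume (a). Conditions \ref{M} and \ref{U} hold by Propositions \ref{prop:disjoint} and
\ref{prop:TU}. By Theorems \ref{thm:goursat} and \ref{thm:proto}, $\C$ is balanced,
coexact and coprotomodular. The morphism $0\to1$ is a coproduct inclusion, hence a
monomorphism, and hence a regular monomorphism. This proves (b).

Assume (b). Then $\C^{\op}$ is Mal'tsev, and so Goursat. By Lemma \ref{lem:necessary},
subobject lattices are modular and monomorphisms are stable under pushout. Since
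$0\to1$ is a monomorphism in $\C$, so is every morphism $0\to A$. Thus a binary
coproduct is a pushout of two monomorphisms, and is disjoint by Lemma \ref{lem:ringel}.

The last assertion follows from the dual isomorphism of lattices in the proof of
Lemma \ref{lem:necessary}.
\end{proof}

A pretopos satisfies (G1)--(G4) by \cite[Proposition 2.5]{Gray}, and it has disjoint
coproducts and distributive subobject lattices. So Corollary \ref{cor:gray} and
Theorem \ref{thm:ideal} give \cite[Theorem 4.13]{Gray}. Coproducts in a pointed
category are always disjoint, so we also obtain a statement which applies equally to
abelian categories and to pointed sets.

\begin{corollary}
A pointed finitely cocomplete exact category satisfying Condition \ref{T} has modular
subobject lattices if and only if it is balanced and its opposite is semi-abelian.\qed
\end{corollary}

\section{Categories of two-sorted algebras}\label{sec:examples}
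In this section we construct the three examples announced in the introduction.
Gray observed that (G4) follows from his other axioms in the pointed case
\cite[Remark 3.5]{Gray}. Each of our examples shows that this is false in general.

For $n=1,2$, let $\V_n$ be the variety whose algebras are pairs of sets $(X,L)$ with
maps $g:L\to X\times X$ and $f_k:X\times X\to L$, for $k\in J=\{1,\dots,n\}$, such that
\[
gf_k(x,y)=(x,y).
\]

The category $\K$ is a topological variant, in which $J=\N\cup\{\infty\}$ is the
one-point compactification of $\N$. An object consists of a finite set $X$, a compact
Hausdorff space $L$, a function $g:L\to X\times X$ which is \emph{not} required to be
continuous, and maps $f_k:X\times X\to L$ for $k\in J$, such that
\[
gf_k(x,y)=(x,y)\ \ (k\in\N),\qquad gf_\infty(x,y)=(y,x),\qquad
f_\infty(x,y)=\lim_{k\to\infty}f_k(x,y).
\]
A morphism is a function $X\to X'$ together with a continuous map $L\to L'$, commuting
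with $g$ and with every $f_k$.

\begin{lemma}\label{lem:examples}
The categories $\V_1$, $\V_2$ and $\K$ are exact and finitely cocomplete, have disjoint
finite coproducts, and satisfy \textup{(G1)--(G3)}. In particular they satisfy
Condition \ref{M}.
\end{lemma}
\begin{proof}
In all three categories finite limits are formed componentwise, and a componentwise
bijective morphism is invertible. The initial object is empty. The coproduct of $(X,L)$
and $(X',L')$ is
\begin{equation}\label{coprod}
\bigl(X\sqcup X',\ L\sqcup L'\sqcup(J\times X\times X')\sqcup(J\times X'\times X)\bigr).
\end{equation}
Here $f_k(x,y)=(k,x,y)$ when $x$ and $y$ lie in different summands, and the values of $g$ on
these new points are dictated by the identities. Indeed, a pair of morphisms out of the
summands extends uniquely, by sending $(k,x,y)$ to $f_k$ of the images of $x$ and $y$.
The extension commutes with $g$ by the identities, and in $\K$ it is continuous by the
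limit axiom. These coproducts are visibly disjoint.

Each summand in \eqref{coprod} is a pullback preserving functor of the pair of objects,
and finite disjoint unions of pullback squares of sets or of compact Hausdorff spaces are
pullbacks. This proves (G2). If $(X',L')$ is a subobject of $(X,L)$, then applying $g$ shows that
\begin{equation}\label{reflect}
f_k(x,y)\in L'\iff x,y\in X'.
\end{equation}
Together with \eqref{coprod}, this proves (G3).

Varieties are exact and cocomplete, so it remains to consider $\K$. An equivalence
relation in $\K$ consists of an equivalence relation on $X$ and a closed equivalence
relation on $L$, compatible with the operations. The operations descend to the
componentwise quotient, which is again an object of $\K$. This quotient is a
coequalizer, and its kernel pair is the given relation. It follows that the regular
epimorphisms are the componentwise surjections, and that $\K$ is exact. Arbitrary
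intersections of subobjects exist and are formed componentwise, so every parallel pair
generates a least equivalence relation. The quotient by it is a coequalizer of the pair.
\end{proof}

\begin{proposition}\label{ex:V1}
The variety $\V_1$ satisfies Condition \ref{T} but not \textup{(G4)}. Its opposite is
ideally exact.
\end{proposition}
\begin{proof}
Let $S=(X',L')$ be a subalgebra of $A=(X,L)$, and let $\sim$ be the equivalence relation
$\Delta_X\cup(X'\times X')$. The subalgebra $\Delta_A\vee(S\times S)$ of $A\times A$ has first
component $\sim$ and second component
\[
\Delta_L\cup(L'\times L')\cup\{(f_1(x,y),f_1(x',y'))\mid x\sim x',\ y\sim y'\}.
\]
The third set is an equivalence relation on the image of the injection $f_1$, and by
\eqref{reflect} it never relates a point of $L'$ to a point outside $L'$. Hence the
union is transitive. So Condition \ref{T} holds and Theorem \ref{thm:ideal} applies.

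Let $E$ be an algebra with $|X|=1$ and $|L|=2$. Then $E\to1$ is a regular epimorphism. By
\eqref{coprod}, the second components of $E+E$ and of $E\times(1+1)$ have $6$ and $8$
elements, respectively. Thus (G4) fails.
\end{proof}

\begin{proposition}\label{ex:V2}
The opposite of $\V_2$ is an exact Goursat category which is not Mal'tsev, and hence
not protomodular.
\end{proposition}
\begin{proof}
It is exact and Goursat by Proposition \ref{prop:chains} and Theorem \ref{thm:goursat}.
Let $Q$ be the algebra with $X=\{1,2\}$ and $L=X\times X$, in which $g$, $f_1$ and $f_2$ are
identity maps. The two morphisms $1\to Q$ form a reflexive corelation whose equalizer is
empty. The second components of $Q$ and of $1+1$ have $4$ and $6$ elements, so this
corelation is not the cokernel pair of its equalizer. Since $\V_2^{\op}$ is exact, we have
found a reflexive relation in it which is not an equivalence relation.
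\end{proof}

\begin{proposition}\label{ex:K}
The category $\K$ is not coregular.
\end{proposition}
\begin{proof}
For a finite set $I$, define an object $A_I=(X,L)$ as follows. Let
$X=I\sqcup\{y,y',z,z'\}$, and let $L$ be obtained from $J\times X\times X$ by the
identifications
\[
(2k,x,w)\sim(2k+1,x,w),\qquad(2k+1,x,w')\sim(2k+2,x,w')
\]
for all $k\ge0$, $x\in I$ and $w\in\{y,z\}$. The space $L$ is again a finite disjoint union
of copies of $J$, so it is compact Hausdorff. Let $f_k(a,b)$ be the class of $(k,a,b)$, and
define $g$ by the identities.

The inclusion $m:A_\emptyset\to A_{\{x\}}$ is a regular monomorphism, being the equalizer
of the two morphisms $A_{\{x\}}\to A_{\{x_1,x_2\}}$ which fix $y,y',z,z'$ and send $x$ to
$x_1$ and to $x_2$. Let $T$ be the object with $X=\{y,z\}$ and $L=J\times X\times X$, with
operations defined in the same way. Let $e:A_\emptyset\to T$ be the morphism which erases
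primes.

Suppose that $u:A_{\{x\}}\to Z$ and $v:T\to Z$ satisfy $um=ve$. Then $u(y)=u(y')$, so the
two families of identifications together force the sequence $f_k(u(x),u(y))$, $k\in\N$, to be
constant. Passing to the limit gives
\[
f_\infty(u(x),u(y))=f_0(u(x),u(y)),
\]
and applying $g$ gives $u(x)=u(y)$. In the same way $u(x)=u(z)$. Hence $v(y)=v(z)$, and so
the pushout of $m$ along $e$ is not a monomorphism.
\end{proof}

\begin{remark}
By Corollary \ref{cor:gray} and Theorems \ref{thm:goursat} and \ref{thm:proto}, neither
$\V_2$ nor $\K$ satisfies \textup{(G4)}. Thus \textup{(G4)} cannot simply be deleted from
Gray's coprotomodularity theorem, even for varieties. It can be deleted from his
coexactness theorem under Condition \ref{U}, and in particular for all varieties, but
not for arbitrary finitely cocomplete exact categories.
\end{remark}

\end{document}
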